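# A maximum principle proof of uniqueness for equipotential photon surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cederbaum and Galloway proved that a static, vacuum, asymptotically isotropic spacetime bounded by an outward directed equipotential photon surface is a piece of the Schwarzschild spacetime. We give a short proof in all dimensions, with no spin assumption and with possibly disconnected boundary. Connectedness and rigidity come from one Bochner identity and Hopf's lemma. The positive mass theorem enters only as the inequality for smooth metrics, and only to obtain one numerical bound on the lapse. If the photon surface moves anywhere, it is not needed at all.

## 1. Introduction

### The theorem

Throughout, $n\ge3$ and $k=n-2$. Let $\mathfrak L\subset\mathbb R\times\mathcal M^n$ be a connected domain with smooth timelike boundary $P$, carrying a static metric $-N^2dt^2+g$ with $N>0$. Write $M_t=\{x:(t,x)\in\mathfrak L\}$ and $\Sigma_t=\partial M_t$. Let $D$ be the spacetime connection and $\eta$ the unit normal of $P$ pointing into $\mathfrak L$. Written out, the hypotheses of [CG2, Theorem 4.1] are as follows.

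**(H1)** *The spacetime is vacuum.* On each $M_t$,
$$N\operatorname{Ric}=\nabla^2N,\qquad \Delta N=0. \tag{1}$$
In particular the scalar curvature of $g$ vanishes.

**(H2)** *It is asymptotically isotropic of mass $m$ and complete up to the inner boundary $P$, which has compact time-slices.* Each $M_t$ is connected, has nonempty compact boundary, and is the union of a compact set and a neighbourhood of infinity in the end $\mathbb R^n\setminus\overline B$ of $\mathcal M$. There, with $s$ the Euclidean radius,
$$g=\Big(1+\frac m{2s^k}\Big)^{4/k}\delta+O_2(s^{1-n}),\qquad N=1-\frac m{s^k}+O_2(s^{1-n}). \tag{2}$$

**(H3)** *$P$ is an equipotential, outward directed photon surface, possibly disconnected.* That is, $D_X\eta=\lambda X$ for some function $\lambda$ and all $X\in TP$, the lapse $N$ is constant on each component of each $\Sigma_t$, and $\eta(N)>0$.

**Theorem** (Cederbaum–Galloway). *Under (H1)–(H3), $m>0$ and $\mathfrak L$ is isometric to a region $\{r\ge r_0(t)\}$ of the Schwarzschild spacetime*
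$$-\Big(1-\frac{2m}{r^k}\Big)dt^2+\Big(1-\frac{2m}{r^k}\Big)^{-1}dr^2+r^2g_{\mathbb S^{n-1}}.$$
*In particular $P$ is connected and spherically symmetric.*

### Known proofs

The proof in [CG2] shows that the mean curvature $H$ of $\Sigma_t$ and the normal derivative of $N$ are locally constant on $\Sigma_t$. It then invokes a rigidity theorem of Cederbaum [C]. That theorem requires $H>0$, a point left open in [CG2] and settled by Cederbaum, Jahns and Vičánek Martínez [CJV].

Cederbaum's theorem follows the method of [BM, CG1]. One attaches exactly matched Schwarzschild necks, extends $N$ harmonically over them, doubles, and conformally compactifies one end. The rigidity case of a positive mass theorem for non-smooth metrics shows that the result is flat. Finally one reconstructs $g$ from the flat metric.

Raulot [Ra] replaces the gluing by Dirac boundary value problems, but needs a spin structure. The proofs in [CCF, CCLS, HW] avoid the positive mass theorem. They assume that the boundary is connected and, for $n>3$, that its total scalar curvature satisfies an upper bound. To my knowledge, the route through [CG2, C, CJV] is the only existing proof of the full statement.

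### What is new

Put
$$\theta=\frac{n-2}{n-1},\qquad N_*=\sqrt{\frac{n-2}{n}}.$$
The number $N_*$ is the lapse on the Schwarzschild photon sphere. We show that on each $M_t$
$$|\nabla N|^\theta=c\,(1-N^2)\quad\text{for a constant }c>0. \tag{$*$}$$
This equation integrates directly to the Schwarzschild metric (§5). It is obtained as follows.

1. If $\partial_t$ is somewhere transverse to $P$, then $(*)$ follows from a local computation and analyticity (§3).
2. Otherwise $P$ is a union of photon spheres. If *one* of them has $N\ge N_*$, then Hopf's lemma shows that it is the only one and that $(*)$ holds (§4.1).
3. If all of them had $N<N_*$, there would be a smooth complete metric with nonnegative scalar curvature and negative mass (§4.2).

The main new idea is in step 2. Israel-type arguments estimate $|\nabla N|$, and so need a sign condition on every boundary component. We instead estimate $N|\nabla v|$, where $v$ solves a linear equation with Dirichlet data on one component and Neumann data on the others. The photon sphere condition says exactly that $N|\nabla v|$ has zero normal derivative on those other components.

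The proof therefore needs neither Cederbaum's theorem nor any rigidity or low-regularity form of the positive mass theorem. It involves no compactification of an end, no extension of $N$, and no analysis of $H$ for general photon surfaces. The one gluing that remains, in step 3, has strictly positive scalar curvature at the seams, so plain mollification smooths it.

We use (1) on the whole slice, as the Theorem allows. We do not reprove the more general "pseudo-static" statement of [C].

### Tools

Besides standard linear elliptic theory, including the strong maximum principle and Hopf's lemma [GT], we use two results.

**Analyticity** [MzH, Ch]. *Solutions of (1) with $N>0$ on an open manifold are real analytic in $g$-harmonic coordinates.*

**Positive mass inequality** [SY1], [SY2, Theorem 5.3]. *Let $(\widehat M^n,\hat g)$ be a smooth connected Riemannian manifold without boundary which is the union of a compact set and finitely many ends $\mathbb R^n\setminus\overline B$. Suppose that $\hat g=(1+\frac{\hat m}{2s^k})^{4/k}\delta+O_2(s^{1-n})$ on each end. If $\hat g$ has nonnegative scalar curvature, then $\hat m\ge0$.*

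The non-orientable case follows by passing to the orientation cover. See [W] for spin manifolds and [BHHSZ, BW] for recent proofs in high dimensions. The earlier proof of the Theorem rests on this inequality as well.

### First consequences of the hypotheses

Let $\nu$ be the unit normal of $\Sigma_t$ pointing into $M_t$. Then $\eta$ is a positive multiple of $\nu$ plus a multiple of $\partial_t$, so $\nu(N)>0$. Hence the harmonic function $N$ attains no maximum on $M_t$, and it tends to $1$ at infinity. By (2) and the divergence theorem, $k|\mathbb S^{n-1}|\,m=\int_{\Sigma_t}\nu(N)$. Therefore
$$0<N<1,\qquad m>0. \tag{3}$$

## 2. A Bochner identity

Put $V=\log N$ and $\Delta_V=\Delta+\langle\nabla V,\nabla\,\cdot\,\rangle$. Equations (1) become
$$\operatorname{Ric}-\nabla^2V=dV\otimes dV,\qquad \Delta_VV=0. \tag{4}$$

**Lemma 1.** *Let $\Delta_Vv=0$ and $w=(N|\nabla v|)^\theta$. On the set $\{w>0\}$ put*
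$$e=\frac{\nabla v}{|\nabla v|},\qquad L=\Delta_V-2\,e(V)\,e .$$
*Let $\mathring A$ be the trace-free second fundamental form of the level sets of $v$, and let $\nabla^\top$ be the gradient along them. Then*
$$Lw=\theta w|\mathring A|^2+\frac{|\nabla^\top w|^2}{w},\qquad L(N^2)=4|\nabla^\top N|^2. \tag{5}$$

*Proof.* Let $p=|\nabla v|$ and $f=\log(Np)$. Subscripts denote covariant derivatives in an orthonormal frame with $e_1=e$. Bochner's formula and (4) give
$$\tfrac12\Delta_V(p^2)=|\nabla^2v|^2+(\operatorname{Ric}-\nabla^2V)(\nabla v,\nabla v)=|\nabla^2v|^2+p^2V_1^2.$$
The level sets have second fundamental form $A=(v_{ij}/p)_{i,j\ge2}$, and $p_j=v_{1j}$. Since $\Delta_VV=0$,
$$\Delta_Vf=V_1^2+\frac{|\nabla^2v|^2-2|\nabla p|^2}{p^2}=V_1^2-\frac{v_{11}^2}{p^2}+|A|^2.$$
Now $v_{11}/p=f_1-V_1$, so the equation $\Delta_Vv=0$ reads
$$\operatorname{tr}A=-f_1. \tag{6}$$
Substituting $|A|^2=|\mathring A|^2+f_1^2/(n-1)$ gives $Lf=|\mathring A|^2-\theta f_1^2$. As $w=\exp(\theta f)$,
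$$Lw=\theta w\,(Lf+\theta|\nabla f|^2)=\theta w|\mathring A|^2+\theta^2w|\nabla^\top f|^2,$$
which is the first identity. For the second, $N\,LN=|\nabla N|^2-2e(N)^2$, so
$$L(N^2)=2N\,LN+2|\nabla N|^2=4|\nabla^\top N|^2.\qquad\square$$

The choice $v=V$ is allowed and gives $w=|\nabla N|^\theta$. In that case (5) is a form of the identities of Israel [I] and Robinson [Ro]; see [AM, CCLS] for higher dimensions. For $N\equiv1$ it is the Stein–Weiss subharmonicity of $|\nabla v|^\theta$ [SW].

## 3. A photon surface that moves

The local geometry near such a surface is also studied in [CJV]. We need very little of it.

**Proposition 2.** *If $\partial_t$ is transverse to $P$ at some point, then $(*)$ holds on every $M_t$.*

*Proof.* Near that point, $N=u(t)$ on $P$ for a smooth function $u$. So $P$ is locally a regular level set of $N-u(t)$, and transversality means that $\dot u\neq0$. Taking the spacetime gradient, we get
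$$\nabla N+\dot uN^{-2}\partial_t=\rho\,\eta\quad\text{along }P$$
for some function $\rho$.

Differentiate this along a vector $X$ tangent to $\Sigma_t$. We have $X(t)=X(N)=0$ and $D_X\partial_t=X(V)\partial_t=0$, and $M_t$ is totally geodesic. Hence
$$\nabla_X\nabla N=X(\rho)\,\eta+\rho\lambda X.$$
The vector $\eta$ has a nonzero $\partial_t$-component, while $X$ and $\nabla_X\nabla N$ have none. So $X(\rho)=0$ and $\nabla_X\nabla N=\rho\lambda X$. Thus $\Sigma_t$ is umbilic there, and $X(|\nabla N|^2)=0$.

By transversality, a small piece of $P$ projects diffeomorphically onto an open set $\Omega\subset\mathcal M$, and its time-slices project to the level sets of $N$. Apply Lemma 1 with $v=V$. After shrinking $\Omega$, we have $\mathring A=0$ and $w=\Phi(N^2)$ on $\Omega$, for a smooth function $\Phi$ on an interval. By (5), $Lw=L(N^2)=0$, so $\Phi''=0$. Hence $w=c_0-cN^2$ on $\Omega$ for constants $c_0,c$, and
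$$|\nabla N|^{2(n-2)}=(c_0-cN^2)^{2(n-1)}.$$

Both sides are analytic on the projection of the interior of $\mathfrak L$. This is a connected open set containing $\Omega$ and the interior of each $M_t$. So the equation holds on every $M_t$. At infinity it gives $c_0=c$. Then $c>0$, because $w>0$ and $N<1$ on $\Omega$. Taking roots gives $(*)$. $\square$

## 4. Photon spheres

Suppose now that $\partial_t$ is everywhere tangent to $P$, so that $\eta=\nu$. Fix $t$ and write $M=M_t$. Let $S_1,\dots,S_I$ be the components of $\partial M$, with induced metrics $\sigma_i$ and lapse values $N_i$.

Since the spacetime is Ricci flat, the Codazzi equation shows that $\lambda$ is a constant $\lambda_i$ on $S_i$. Since $D_{\partial_t}\partial_t=N\nabla N$, umbilicity of $P$ says that
$$\nabla_X\nu=\lambda_iX\quad(X\in TS_i),\qquad \nu(N)=\lambda_iN_i. \tag{7}$$
In particular $\lambda_i>0$.

### 4.1. One component with $N\ge N_*$ suffices

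**Proposition 3.** *If $N_1\ge N_*$, then $\partial M=S_1$ and $(*)$ holds.*

*Proof.* For large $j$, solve $\Delta_Vv^{(j)}=0$ on $M\setminus\{s>j\}$ with
$$v^{(j)}=V\ \text{ on }S_1\cup\{s=j\},\qquad \nu(v^{(j)})=0\ \text{ on }S_2,\dots,S_I.$$
Since $\Delta_VV=0$, $V<0$ and $\nu(V)>0$, the maximum principle and Hopf's lemma give $V\le v^{(j)}\le0$. By elliptic estimates, a subsequence converges smoothly on compact sets to a solution $v$ with the same conditions on $\partial M$. It is negative on $S_1$ and tends to $0$ at infinity, so it is not constant. By interior gradient estimates, $|\nabla v|\to0$ at infinity.

Put
$$w=(N|\nabla v|)^\theta,\qquad c=\max_{\partial M}\frac{w}{1-N^2},\qquad F=w-c\,(1-N^2).$$
By Lemma 1, $LF\ge0$ wherever $w>0$, and in particular wherever $F>0$. Also $F\le0$ on $\partial M$ and $F\to0$ at infinity. The maximum principle gives $F\le0$ on $M$. Since $w\not\equiv0$, it follows that $c>0$. Hence $w>0$ at every zero of $F$.

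Let $x\in\partial M$ be a zero of $F$; one exists by the choice of $c$. We compute $\nu(F)$ at $x$.

*Case $x\in S_i$ with $i\ge2$.* Here $\nabla v$ is tangent to $S_i$. Differentiating $\nu(v)=0$ along it gives $\nabla^2v(\nabla v,\nu)=-\lambda_i|\nabla v|^2$. So $\nu(\log|\nabla v|)=-\lambda_i=-\nu(\log N)$, by (7). Hence $\nu(w)=0$ and
$$\nu(F)=2c\lambda_iN_i^2>0. \tag{8}$$

*Case $x\in S_1$.* Here $S_1$ is a level surface of $v$ with mean curvature $(n-1)\lambda_1$. By (6), $\nu(w)=-k\lambda_1w=-k\lambda_1c\,(1-N_1^2)$. Hence
$$\nu(F)=c\lambda_1(nN_1^2-k)\ge0.$$

So $F$ attains its maximum $0$ at $x$, and its inward derivative there is nonnegative. By Hopf's lemma, $F$ also vanishes at an interior point. The set of interior zeros is closed in the interior of $M$, and it is open by the strong maximum principle. Thus $F\equiv0$.

Now (8) shows that $I=1$. Then $v^{(j)}=V$ for all $j$, so $v=V$, and $F\equiv0$ is $(*)$. $\square$

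### 4.2. Such a component exists

The threshold $N_*$ also appears in [Ra], where the components below it are handled by Friedrich's eigenvalue inequality. We use a coarse version of the neck construction of [CG1].

**Proposition 4.** $\max_iN_i\ge N_*$.

*Proof.* On $S_i$, equations (1) and (7) give
$$N\operatorname{Ric}(\nu,\nu)=\nabla^2N(\nu,\nu)=-(n-1)\lambda_i\,\nu(N),$$
so $\operatorname{Ric}(\nu,\nu)=-(n-1)\lambda_i^2$. By the Gauss equation, the scalar curvature of $\sigma_i$ is
$$R(\sigma_i)=n(n-1)\lambda_i^2=(n-1)k\,(\lambda_i/N_*)^2. \tag{9}$$
Recall that multiplying a metric by $\phi^{4/k}$ changes its scalar curvature $R$, and a principal curvature $\lambda$ of a hypersurface with normal $\nu$, into
$$\phi^{-4/k}\Big(R-\frac{4(n-1)}k\frac{\Delta\phi}\phi\Big),\qquad \phi^{-2/k}\Big(\lambda+\frac2k\,\nu(\log\phi)\Big). \tag{10}$$

*A metric of negative mass.* Suppose that $a:=\max_iN_i/N_*<1$. Choose $b$ with $\frac{1+a}2<b<1$, and set
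$$\phi=\Big(\frac{a+N}{a+1}\Big)^b,\qquad \hat g=\phi^{4/k}g.$$
Then $\Delta\phi/\phi=b(b-1)|\nabla N|^2/(a+N)^2$. So $R(\hat g)\ge0$, with strict inequality on and near $\partial M$. By (2), $\hat g$ has the asymptotic form required in the positive mass inequality, with
$$\hat m=m\Big(1-\frac{2b}{1+a}\Big)<0.$$

Let $\phi_i$ be the value of $\phi$ on $S_i$. With respect to $\hat g$, the hypersurface $S_i$ has metric $\phi_i^{4/k}\sigma_i$ and principal curvatures $\phi_i^{-2/k}\mu_i$, where
$$0<\mu_i=\lambda_i\Big(1+\frac{2b}k\frac{N_i}{a+N_i}\Big)<\lambda_i\Big(1+\frac2k\frac{N_*}{1+N_*}\Big)=\frac{\lambda_i}{N_*}.$$
Here we used $b<1$, $N_i\le aN_*$ and $2/k=N_*^{-2}-1$.

*Closing the boundary.* Choose $\kappa_i\in(\mu_i,\lambda_i/N_*)$, and then $\ell_i>0$ with $\kappa_i\tanh(k\kappa_i\ell_i/2)=\mu_i$. Give $[-\ell_i,\ell_i]\times S_i$ the metric
$$\psi^{4/k}(dz^2+\sigma_i),\qquad \psi=\phi_i\,\frac{\cosh(k\kappa_iz/2)}{\cosh(k\kappa_i\ell_i/2)}.$$
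By (9) and (10), its scalar curvature is
$$\psi^{-4/k}(n-1)k\big((\lambda_i/N_*)^2-\kappa_i^2\big)>0.$$
Both of its boundary components have metric $\phi_i^{4/k}\sigma_i$ and outward principal curvatures $\phi_i^{-2/k}\mu_i$. Joining two copies of $(M,\hat g)$ by these cylinders therefore gives a $C^1$, piecewise smooth metric on a manifold without boundary.

*Smoothing.* In Gaussian coordinates near a seam the metric is $d\tau^2+\gamma_\tau$, where $\gamma_\tau$ is smooth for $\tau\le0$ and for $\tau\ge0$, and is $C^1$ in $\tau$. Its scalar curvature
$$R(\gamma_\tau)-\operatorname{tr}\gamma''+\tfrac34|\gamma'|^2-\tfrac14(\operatorname{tr}\gamma')^2$$
has a positive lower bound near the seam. This expression is affine in the only discontinuous quantity, $\gamma''$, which is bounded. So if we mollify $\gamma_\tau$ in $\tau$ at scale $\varepsilon$, the new scalar curvature differs from the mollified old one by $o(1)$, uniformly as $\varepsilon\to0$. It is therefore positive for small $\varepsilon$. Away from $\tau=0$ the mollifications converge smoothly, so a fixed cutoff patches them to the original metric and preserves positivity.

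The result is a smooth metric with nonnegative scalar curvature and two ends of mass $\hat m<0$. This contradicts the positive mass inequality. $\square$

## 5. Proof of the Theorem

By Propositions 2, 3 and 4, equation $(*)$ holds on every $M_t$. In particular $\nabla N\ne0$. Apply Lemma 1 with $v=V$. Since $Lw=-cL(N^2)=0$, all level sets of $N$ are umbilic.

By (3) we may define $r>0$ by $N^2=1-2mr^{-k}$. Then $r$ is proper on $M_t$, and $r/s\to1$ at infinity. By $(*)$, $|\nabla N|$ is a constant multiple of $r^{1-n}$, and by (2) the constant is $km$. Differentiating the definition of $r$ now gives $|\nabla r|=N$. By (6), the level sets have mean curvature $(n-1)N/r$, so all their principal curvatures equal $N/r$.

The vector field $\nabla r/N^2$ increases $r$ at unit rate and points into $M_t$ along $\Sigma_t$. So each of its flow lines in $M_t$ starts at a unique point of $\Sigma_t$ and runs to infinity. Since $M_t$ is connected, so is $\Sigma_t$, and $r$ has a single value $r_0(t)$ on it. The flow gives
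$$M_t\cong[r_0(t),\infty)\times\Sigma_t,\qquad g=N^{-2}dr^2+\gamma_r,\qquad \partial_r\gamma_r=\frac2r\,\gamma_r.$$
Thus $\gamma_r=r^2\gamma$ for a fixed metric $\gamma$.

By the Gauss equation, a plane tangent to a level set has sectional curvature $(K_\gamma-N^2)/r^2$ in $g$. By (2) this is $O(r^{-n})$. Letting $r\to\infty$ gives $K_\gamma\equiv1$. The flow pushes every loop in $M_t$ into a simply connected neighbourhood of infinity, so $M_t$ and $\Sigma_t$ are simply connected. Hence $(\Sigma_t,\gamma)$ is the unit sphere, and
$$g=N^{-2}dr^2+r^2g_{\mathbb S^{n-1}},\qquad N^2=1-\frac{2m}{r^k}\qquad\text{on }M_t.$$

Finally, neither $r$ nor its gradient flow depends on $t$, and any two slices coincide near infinity. Normalize the angular coordinate $\omega\colon M_t\to\mathbb S^{n-1}$ to agree near infinity with that of one fixed slice. Since $\omega$ is constant along flow lines, these coordinates agree wherever two slices overlap. So $(t,r,\omega)$ is an isometry of $\mathfrak L$ onto the region $\{r\ge r_0(t)\}$ of the Schwarzschild spacetime of mass $m>0$. $\blacksquare$
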